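# A short proof of Bandt's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M$ be the set of parameters $z$ for which the attractor of $x\mapsto zx$ and $x\mapsto z(x-1)+1$ is connected. Calegari, Koch and Walker proved Bandt's conjecture that every non-real point of $\mathcal M$ is a limit of interior points. We give a short, self-contained proof. It rests on one observation: for every vector $w$, a plane path from $a$ to $b$ either has $w$ as a chord or meets the segment $[a+w,\,b-w]$.

## 1. Introduction

For $z$ in $\mathbb D^*=\{z\in\mathbb C:0<|z|<1\}$, let $\Lambda_z$ be the attractor of the maps $x\mapsto zx$ and $x\mapsto z(x-1)+1$. This is the unique nonempty compact set that is the union of its two images. Barnsley and Harrington [BH] introduced the set
$$\mathcal M=\{z\in\mathbb D^*:\Lambda_z\text{ is connected}\}.$$
Closures of parameter sets are taken in $\mathbb D^*$. We prove the following statement, conjectured by Bandt [Ba].

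**Theorem** (Calegari–Koch–Walker [CKW, Theorem 7.2.7]).
$$\mathcal M=\overline{\operatorname{int}\mathcal M}\ \cup\ (\mathcal M\cap\mathbb R).$$

### Previous proofs

Solomyak and Xu [SX] proved the conjecture near the imaginary axis, and Espigulé, Juher and Saldaña [EJS] proved it in an explicit region. I know of three complete proofs.

* **Calegari, Koch and Walker [CKW]** introduce *traps*. These are linked configurations of two topological discs and four points, defined using intersection numbers. They build a trap whenever the attractor, *with its holes filled in*, is not convex. They then classify the parameters for which the filled attractor is convex.

* **Espigulé [E]** extends this method to any number of equally spaced collinear maps. His proof also classifies the convex filled attractors and constructs stably linked translates of a disc.

* **Kewarth [K]** treats the same families and proves more. In particular, every non-real root in $\mathbb D^*$ of a polynomial with coefficients in $\{-1,0,1\}$ is an interior point of $\mathcal M$. He first shows that a connected attractor with non-real parameter and empty interior is not convex in any direction. By planar separation and a limiting argument, he deduces that its difference set contains a disc about $0$, locally uniformly in the parameter. He finishes with a quantitative Rouché argument, which needs the simplicity of the relevant zeros, obtained from Jensen's formula.

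### What is new

The theorem is known, and the contribution here is a simpler proof. The new step is Lemma 1, which replaces the planar geometry of the earlier proofs.

To apply it we need only two points of the attractor whose midpoint is not in the attractor. The midpoint is allowed to lie in a hole, so nothing has to be filled in. Such points exist in the relevant range of parameters simply because the attractor has area zero and does not lie in a line. This observation is not enough for the method of traps, since a set of area zero can enclose a convex region.

As a result, the proof needs no traps, filled hulls or classification of convex attractors. It also needs no analysis of directional convexity and no information about multiplicities of zeros. Beyond elementary facts about connectedness and area, it uses two textbook results:

* a nowhere zero continuous function on a square has a continuous argument;
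* Hurwitz's theorem on zeros of limits of holomorphic functions.

The rest of the strategy comes from [CKW]: connected neighbourhoods of a possibly disconnected attractor, a perturbation that realizes a prescribed displacement, and a final contradiction of the form $\delta<\delta$. The perturbation is used in the form given in [E]. Area zero also serves as the obstruction in [K]. All these steps are proved below.

Kewarth's stronger theorems and the separate results of [CKW] on holes in $\mathcal M$ are not reproved here.

## 2. A chord lemma

Write $[u,v]$ for the closed segment from $u$ to $v$, which may be a single point.

**Lemma 1.** *Let $\gamma:[0,1]\to\mathbb C$ be a path from $a$ to $b$, and let $w\in\mathbb C$. If $\gamma$ misses the segment $[a+w,\,b-w]$, then $w=\gamma(t)-\gamma(s)$ for some $s,t\in[0,1]$.*

*Proof.* Suppose that $F(s,t)=\gamma(t)-\gamma(s)-w$ has no zero on $[0,1]^2$. Then it has a continuous argument $\theta(s,t)\in\mathbb R$. Since $F$ is constant on the diagonal, $\theta(0,0)=\theta(1,1)$. Hence the function
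$$g(t)=\theta(0,t)-\theta(t,1)$$
satisfies $g(1)=-g(0)$, so it vanishes at some $t$. For this $t$, the vectors
$$F(0,t)=\gamma(t)-(a+w)\qquad\text{and}\qquad F(t,1)=(b-w)-\gamma(t)$$
point in the same direction. Thus $\gamma(t)\in[a+w,\,b-w]$, a contradiction. ∎

For $w=(b-a)/2$, this is the half-length case of the universal chord theorem of Lévy and Hopf [L, H2]. Taking a continuous argument of a chord map is the device in Hopf's proof of the Umlaufsatz [H1]. The advantage of the formulation above is that its hypothesis survives small changes of both $\gamma$ and $w$.

## 3. The attractor and its neighbourhoods

Let $\mathcal S$ be the set of power series with coefficients in $\{0,1\}$. Let $\mathcal B$ be the set of power series with coefficients in $\{-1,0,1\}$ and constant term $1$. For $z\in\mathbb D^*$, the compact set
$$A_z=\{S(z):S\in\mathcal S\}$$
satisfies $A_z=zA_z\cup(1+zA_z)$. Hence $\Lambda_z=(1-z)A_z$, and we may work with $A_z$. The distance between its two halves is
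$$\delta(z)=\operatorname{dist}(zA_z,\,1+zA_z)=\min_{P\in\mathcal B}|P(z)|.\tag{1}$$

On a disc $|z|\le\rho<1$, all these series have derivative at most $(1-\rho)^{-2}$ in modulus. So $\delta(z)$ is continuous in $z$, and $A_z$ is continuous in the Hausdorff metric.

For $r>0$, let $A_z^r=\{x\in\mathbb C:\operatorname{dist}(x,A_z)<r\}$. The following facts are known. Part (a) is the Short Hop Lemma of [CKW], and (b) and (c) appear in [Bo].

**Lemma 2.** *Let $z\in\mathbb D^*$.*

(a) *$A_z^r$ is connected whenever $r>\delta(z)/2$.*

(b) *$z\in\mathcal M$ if and only if $\delta(z)=0$. In particular, $\mathcal M$ is closed.*

(c) *If $2|z|^2>1$, then $z\in\mathcal M$.*

(d) *If $2|z|^2<1$, then $A_z$ has area zero.*

*Proof.* Write $A=A_z$ and $\delta=\delta(z)$. We have
$$A^r=zA^{r/|z|}\ \cup\ \bigl(1+zA^{r/|z|}\bigr).\tag{2}$$
The two sets on the right are the $r$-neighbourhoods of $zA$ and $1+zA$, so they meet exactly when $r>\delta/2$.

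(a) For $r>\delta/2$, equation (2) shows that $A^r$ is connected if $A^{r/|z|}$ is. By iteration, it suffices that $A^{r/|z|^k}$ be connected for some $k$. For large $k$ this set is a union of discs that all contain $0$, so it is connected.

(b) If $\delta>0$, the two halves disconnect $A$. If $\delta=0$, every $A^r$ is connected by (a), so the compact set $A$ is connected.

(c) If $\delta>0$, take $r=\delta/2$. The union (2) is then disjoint, so
$$\operatorname{area}A^r=2|z|^2\operatorname{area}A^{r/|z|}\ge 2|z|^2\operatorname{area}A^r.$$
This forces $2|z|^2\le1$.

(d) This follows from $\operatorname{area}A\le2|z|^2\operatorname{area}A$. ∎

## 4. Proof of the theorem

Since $\mathcal M$ is closed, it suffices to show that each $z_0\in\mathcal M\setminus\mathbb R$ is a limit of interior points. If $2|z_0|^2\ge1$, this follows from Lemma 2(c). So assume $2|z_0|^2<1$.

**Step 1: a missing midpoint.** The set $A_{z_0}$ has area zero and contains the non-collinear points $0,1,z_0$, so it is not convex. Being closed, it contains two points whose midpoint it does not contain. Write these points as $a(z_0)$ and $b(z_0)$ with $a,b\in\mathcal S$, and put
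$$w_0=\tfrac12\bigl(b(z_0)-a(z_0)\bigr).$$
The inequality
$$\operatorname{dist}\bigl([a(z)+w,\ b(z)-w],\ A_z\bigr)>\delta(z)\tag{3}$$
holds at $(z,w)=(z_0,w_0)$, because there the segment is the missing midpoint and $\delta(z_0)=0$.

By continuity, (3) holds for all $(z,w)\in U\times V$, where $U\subset\mathbb D^*$ and $V\subset\mathbb C$ are open discs about $z_0$ and $w_0$. We may take $U$ as small as we like, and we assume that $2|z|^2<1$ on $U$.

**Step 2: a nonempty open set of parameters.** Choose $P\in\mathcal B$ with $P(z_0)=0$, and let $P_n$ be the sum of its terms of degree less than $n$. The polynomials $P_n(z)-w_0z^n$ converge to $P$ locally uniformly in the unit disc, and $P\not\equiv0$. By Hurwitz's theorem, they have a zero in $U$ for all large $n$. Fix such an $n\ge2$. Then
$$W=\{z\in U:\ P_n(z)/z^n\in V\}$$
is open and nonempty.

**Step 3: $W\subset\mathcal M$.** Let $z\in W$, put $w=P_n(z)/z^n$, and suppose that $\delta=\delta(z)>0$.

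By Lemma 2(a), the open set $A_z^\delta$ is connected, so it contains a path from $a(z)$ to $b(z)$. By (3), this path misses $[a(z)+w,\,b(z)-w]$. By Lemma 1, $w$ is the difference of two points of $A_z^\delta$. Hence there are $S,T\in\mathcal S$ with
$$|w+S(z)-T(z)|<2\delta.$$
The series $Q(\zeta)=P_n(\zeta)+\zeta^n\bigl(S(\zeta)-T(\zeta)\bigr)$ belongs to $\mathcal B$. So (1) gives
$$\delta\le|Q(z)|=|z|^n\,|w+S(z)-T(z)|<2|z|^n\delta<\delta,$$
a contradiction. Therefore $\delta(z)=0$, that is, $z\in\mathcal M$.

Thus every sufficiently small disc about $z_0$ contains a nonempty open subset of $\mathcal M$. This proves the theorem. ∎

## 5. Larger coefficient sets

The same proof gives the extension to larger coefficients obtained in [E] and [K]. This section is not needed for the theorem above.

For an integer $h\ge1$, let $\mathcal M_h$ be the set of zeros in $\mathbb D^*$ of power series with constant term $1$ and integer coefficients of modulus at most $h$. Then
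$$\mathcal M_h=\overline{\operatorname{int}\mathcal M_h}\ \cup\ (\mathcal M_h\cap\mathbb R).$$

To see this, let $\mathcal B$ be this family of series, and let $\mathcal S$ consist of the series with coefficients in $\{0,\dots,h\}$. Formula (1) still holds, so $\mathcal M_h=\{\delta=0\}$ is closed. Equation (2) becomes
$$A^r=\bigcup_{j=0}^h\,(j+N),\qquad N=zA^{r/|z|},$$
and consecutive sets in this union meet exactly when $r>\delta/2$. Parts (a) and (d) of Lemma 2 follow as before, with $(h+1)|z|^2$ in place of $2|z|^2$.

For part (c) we use the universal chord theorem [H2]: *if $j$ is a positive integer, a compact connected plane set containing two points that differ by $j$ also contains two points that differ by $1$.* Suppose $\delta>0$ and take $r=\delta/2$. The open set $N$ is connected by (a) and is disjoint from $1+N$. Applying the chord theorem to paths in $N$ shows that the sets $j+N$ are pairwise disjoint. Comparing areas gives $(h+1)|z|^2\le1$.

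Section 4 now applies, with the two cases divided according to whether $(h+1)|z_0|^2\ge1$.
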